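\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\pagestyle{plain}

\title{On abelian McFarland difference sets with $q$ a power of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q=2^f\geqslant 8$ and every $d\geqslant 1$ we determine the abelian groups that contain a McFarland difference set with the character divisibility property. They are the groups with an elementary abelian subgroup of order $q^{d+1}$, together with one further family for $q=8$ and $d\geqslant 2$. We also show that the divisibility hypothesis cannot be removed. If $f$ is not a power of $2$, then every finite abelian $2$-group is a direct factor of some abelian group containing a McFarland difference set.
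\end{abstract}

\maketitle

\section{Introduction}

A $(v,k,\lambda)$-difference set is a $k$-subset $D$ of a group $G$ of order $v$ such that each non-identity element occurs exactly $\lambda$ times among the quotients of two elements of $D$. Let $q$ be a prime power, $d\geqslant 1$ and $r=1+q+\cdots+q^d$. A \emph{McFarland difference set} is one with parameters
\[
v=q^{d+1}(r+1),\qquad k=q^dr,\qquad \lambda=q^{d-1}(r-1),
\]
so that $k-\lambda=q^{2d}$. By the work of McFarland \cite{Mc} and Dillon \cite{Di}, such a set exists in every abelian group of order $v$ having an elementary abelian subgroup of order $q^{d+1}$. Whether other abelian groups can occur has mostly been studied for sets with the \emph{character divisibility property}, which means that $q^d$ divides $\chi(D)$ for every character $\chi$. This property is automatic if the prime dividing $q$ is self-conjugate modulo the exponent of $G$ \cite{Tu}.

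In the self-conjugate case, Ma and Schmidt \cite{MS1,MS2} proved that no other groups occur when $q$ is odd, and that the Sylow $2$-subgroup has exponent at most $4$ when $q\geqslant4$ is even. Davis and Jedwab \cite{DJ1} showed that this exponent bound is sufficient for $q=4$. The case $q=2$ is that of abelian $2$-groups, completed by Kraemer \cite{Kr}. For even $q\geqslant 8$, Arasu, Chen and Pott \cite{ACP} proved that no other groups occur when $d=1$. To our knowledge the case $d\geqslant 2$ has remained open. Our first theorem settles it, and shows that the answer for $d=1$ does not always persist.

\begin{thm}\label{main}
Let $q=2^f\geqslant 8$ and $d\geqslant 1$. An abelian group $G$ of order $q^{d+1}(r+1)$ contains a McFarland difference set with the character divisibility property if and only if
\begin{itemize}
\item[(a)] $G$ has an elementary abelian subgroup of order $q^{d+1}$, or
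\item[(b)] $q=8$, $d\geqslant 2$, and the Sylow $2$-subgroup of $G$ is $(\Z/4\Z)^2\times(\Z/2\Z)^{3d}$.
\end{itemize}
\end{thm}

If some power of $2$ is congruent to $-1$ modulo the odd part of the exponent of $G$, the theorem therefore applies to all McFarland difference sets in $G$. This is always so for $d=1$, and we obtain a new proof of the theorem of \cite{ACP}. It is also so in the smallest instance of (b), a $(37888,4672,576)$-difference set in $(\Z/4\Z)^2\times(\Z/2\Z)^6\times\Z/37\Z$.

One would like to drop the divisibility hypothesis from Theorem~\ref{main}, or at least the self-conjugacy hypothesis from the exponent bound of \cite{MS2}. Our second theorem shows that neither is possible.

\begin{thm}\label{second}
Let $q=2^f$, where $f$ is not a power of $2$, and let $Y$ be any finite abelian $2$-group. For infinitely many $d$ there is a McFarland difference set in an abelian group whose Sylow $2$-subgroup is the direct product of $Y$ and an elementary abelian group.
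\end{thm}

Thus for $q=8,32,64,128,512,\dots$ there is no exponent bound independent of $d$. We do not know whether the same is true for $q=16,256,\dots$, and we do not determine all groups that occur without character divisibility. The recent constructions in \cite{Sch} and in \cite{FKSX,Ko} concern Hadamard parameters and the parameters of Ionin's designs, respectively, and are not used here.

Section 2 fixes notation and reduces Theorem~\ref{main} to a partition problem for characters, using the building sets of \cite{DJ1}. In Section 3 we describe the possible blocks by means of finite reflection groups. Section 4 contains two constructions of transversals. Theorems~\ref{main} and~\ref{second} are proved in Sections 5 and 6.

\section{Preliminaries}

Throughout, $q=2^f\geqslant 8$ and $w=(r+1)/2$, which is odd. An abelian group of order $v$ is written $G=P\times H$, with $|P|=2q^{d+1}$ and $|H|=w$.

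\subsection{Characters and group algebras}
We write $\widehat G$ for the character group of $G$, and $U^\perp$ for the annihilator of a subgroup $U$ of $G$ or of $\widehat G$. A subset $X$ is identified with the sum of its elements in the group algebra, and $X^{(-1)}$ is the set of their inverses. A $k$-subset $D$ is a $(v,k,\lambda)$-difference set if and only if $DD^{(-1)}=(k-\lambda)+\lambda G$. By Fourier inversion, this is equivalent to $|\chi(D)|^2=k-\lambda$ for all non-principal $\chi$.

\subsection{Frattini subgroup}
For an abelian $2$-group $A$ let $\Phi(A)=\{x^2: x\in A\}$ and $\Omega_j(A)=\{x\in A: x^{2^j}=1\}$. Then $|A|=|\Phi(A)|\,|\Omega_1(A)|$. In particular, condition (a) of Theorem~\ref{main} says that $|\Phi(P)|\leqslant 2$.

\subsection{Building sets}
Let $P$ be any abelian $2$-group. We call a subset $E$ a \emph{block} if $|P|=q|E|$ and
\[
F(\chi)=2\chi(E)/|E|
\]
is zero or a root of unity for every non-principal $\chi\in\widehat P$. The \emph{spectrum} of $E$ is the set $S$ of non-principal $\chi$ with $F(\chi)\ne0$. It is closed under odd powers, and Parseval's identity gives $|S|=4(q-1)$. The preimage of a block of a quotient of $P$ is a block with the same spectrum. Conversely, by Fourier inversion, a block with spectrum $S$ is the preimage of a block of $P/\langle S\rangle^\perp$.

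The following reduction is the one used in \cite{ACP} for $d=1$.

\begin{lem}\label{reduction}
The group $G=P\times H$ contains a McFarland difference set with the character divisibility property if and only if $\widehat P$ is the disjoint union of a subgroup of order $2q$ and the spectra of some blocks of $P$.
\end{lem}

\begin{proof}
Let $D=\sum_{h\in H}E_hh$ be such a difference set, with $E_h\subseteq P$. For $\chi\in\widehat P$ we have $w\chi(E_h)=\sum_{\psi\in\widehat H}(\chi\psi)(D)\overline{\psi(h)}$. Since $w$ is odd, $q^d$ divides $\chi(E_h)$. Moreover
\begin{equation}\label{sum}
\sum_{h\in H}E_hE_h^{(-1)}=q^{2d}+\lambda P .
\end{equation}
The integers $a_h=|E_h|/q^d$ satisfy $\sum a_h=2w-1$ and, by \eqref{sum}, $\sum a_h^2=4w-3$. Hence $\sum(a_h-2)^2=1$ and $\sum(a_h-2)=-1$. So $a_{h_0}=1$ for one $h_0$, and $a_h=2$ otherwise.

For non-principal $\chi$, \eqref{sum} gives $\sum_h|\chi(E_h)/q^d|^2=1$, and likewise for all Galois conjugates. By Kronecker's theorem one of the numbers $\chi(E_h)/q^d$ is a root of unity and the others vanish. Thus the $E_h$ with $h\ne h_0$ are blocks. The characters not vanishing on $E_{h_0}$ are those constant on it. They form a subgroup, of order $2q$ by Parseval's identity. This gives the partition.

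Conversely, suppose a partition is given, with subgroup $U$. The number of blocks is $(2q^{d+1}-2q)/(4q-4)=w-1$. Label them $E_h$ with $h\ne1$, and put $E_1=U^\perp$ and $D=\sum E_hh$. Then $|D|=k$. If $\chi\neq1$, then $(\chi\psi)(D)$ is $q^d$ times a root of unity. If $\chi=1$ and $\psi\ne1$, it is $-q^d$.
\end{proof}

In this language the construction of McFarland and Dillon reads as follows.

\begin{lem}\label{mcf}
Let $A\leqslant\widehat P$ have order $2q^e$, with $e\geqslant1$ and $|\Phi(A)|\leqslant2$. Then $A$ is the disjoint union of a subgroup of order $2q$ and the spectra of some blocks of $P$.
\end{lem}

\begin{proof}
Choose $\epsilon\in A$ of order $2$ with $\Phi(A)\leqslant\langle\epsilon\rangle$, and identify $A/\langle\epsilon\rangle$ with $\F_q^e$. The preimages of the one-dimensional subspaces have order $2q$, cover $A$, and meet pairwise in $\langle\epsilon\rangle$. Their number is odd. Keep one and arrange the others in pairs $U,U'$. If $\epsilon(x)=-1$, then $U^\perp+xU'^\perp$ is a block with spectrum $(U\cup U')\setminus\langle\epsilon\rangle$.
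\end{proof}

\section{The structure of blocks}

In this section $P$ is any abelian $2$-group. We show that, apart from an exception at $q=8$, every spectrum has the shape found in Lemma~\ref{mcf}. Related descriptions are given in \cite{ACP} for certain transversals in groups of exponent $4$, and in \cite{XXX} for elementary abelian groups. Our proof follows instead the idea of Cameron, Goethals, Seidel and Shult \cite{CGSS} of closing a system of lines at angles $60^\circ$ and $90^\circ$ under reflections.

We need the following consequence of the classification of Shephard and Todd \cite{ST}. A finite irreducible group generated by unitary reflections in dimension $n\geqslant 8$ is, in suitable orthonormal coordinates, the Weyl group $W(E_8)$ with $n=8$, or the symmetric group of degree $n+1$ on the sum-zero hyperplane of $\C^{n+1}$, or a group of monomial matrices.

\begin{thm}\label{blocks}
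Let $E$ be a block of $P$ with spectrum $S$. Then one of the following holds.
\begin{itemize}
\item[(I)] $S=(U\cup U')\setminus(U\cap U')$ for subgroups $U,U'\leqslant\widehat P$ of order $2q$ with $|U\cap U'|=2$.
\item[(II)] $q=8$, $|\langle S\rangle|=64$, and $E^{(-1)}=gE$ for some $g\in P$.
\end{itemize}
\end{thm}

\begin{proof}
Passing to $P/\langle S\rangle^\perp$, we may assume that $S$ generates $A=\widehat P$. Put $n=|E|$, so that $|A|=qn$. Comparing character values gives
\[
E^2E^{(-1)}=\frac{n^2}{4}E+\frac{3n^2}{4q}P .
\]
The coefficients outside $E$ are integers, so $4q$ divides $n^2$. Hence $n\geqslant8$.

Give $\C^E$ the inner product $(\xi,\eta)=\frac2n\sum_{x\in E}\xi(x)\overline{\eta(x)}$, and let $\xi_\alpha$ be the restriction of $\alpha\in A$ to $E$. Then $(\xi_\alpha,\xi_\beta)=F(\alpha\beta^{-1})$. This is $2$ if $\alpha=\beta$, a root of unity if $\alpha\beta^{-1}\in S$, and $0$ otherwise. By the orthogonality relations,
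\begin{equation}\label{frame}
\sum_{\alpha\in A}(\eta,\xi_\alpha)\xi_\alpha=2q\,\eta\qquad(\eta\in\C^E).
\end{equation}
In particular the $\xi_\alpha$ span $\C^E$. Let $\Gamma$ be the group generated by the $qn$ distinct reflections $\eta\mapsto\eta-(\eta,\xi_\alpha)\xi_\alpha$.

Let $\zeta$ be a primitive root of unity of order $|P|$. The inner products of the $\xi_\alpha$ lie in $\Z[\zeta]$, so $\Gamma$ preserves their $\Z[\zeta]$-span. A vector $\eta$ in the orbit of $\xi_\alpha$ thus has coordinates in $\Z[\zeta]$ and satisfies $\sum|\eta(x)|^2=n$. All Galois conjugates of $\eta$ satisfy the same equation, so there are only finitely many such $\eta$. Hence $\Gamma$ is finite.

Each $\xi_\alpha$ lies in any given invariant subspace or is orthogonal to it. Since $S$ generates $A$, any two $\xi_\alpha$ are joined by a chain in which consecutive vectors are not orthogonal. Hence $\Gamma$ is irreducible, and there are three cases.

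\medskip\noindent{\bf Case 1: $\Gamma=W(E_8)$.}
Here $n=8$ and there are $120$ reflections. So $8q\leqslant120$, which gives $q=8$ and $|A|=64$. As the root system is real, there are numbers $c_\alpha$ of modulus $1$, with $c_1=1$, such that all $(c_\alpha\xi_\alpha,c_\beta\xi_\beta)$ are real. Therefore
\[
c_{\chi\beta}^2=c_\beta^2\,\overline{F(\chi)}/F(\chi)\qquad(\chi\in S,\ \beta\in A).
\]
Since $S$ generates $A$, the map $\alpha\mapsto c_\alpha^2$ is a character of $A$, say evaluation at $g\in P$. Then $\overline{\chi(E)}=\chi(g)\chi(E)$ for all $\chi\in A$, and (II) holds.

\medskip\noindent{\bf Case 2: $\Gamma$ is the symmetric group.}
Up to factors of modulus $1$, the $\xi_\alpha$ are the vectors $e_i-e_j$ for the edges of a simple graph on $n+1$ vertices. By \eqref{frame}, the Laplacian matrix of this graph is $2q$ times the projection onto the sum-zero hyperplane. Its off-diagonal entries $-2q/(n+1)$ are not integers, so this case does not occur.

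\medskip\noindent{\bf Case 3: $\Gamma$ is monomial.}
Each $\xi_\alpha$ has the form $\sqrt2\,\theta e_i$ or $\theta e_i+\theta'e_j$, with $|\theta|=|\theta'|=1$. The first form would allow no inner product of modulus $1$ with another $\xi_\beta$, so only the second occurs. Thus $A$ is the edge set of a connected multigraph on $n$ vertices. Let $K_i$ be the set of edges at the vertex $i$. Taking $\eta=e_i$ in \eqref{frame} gives $|K_i|=2q$.

Suppose that distinct edges $\alpha,\beta$ have the same ends and that $(\xi_\alpha,\xi_\beta)\ne0$. Choose an edge $\gamma$ sharing exactly one end with them. Then
\[
(\xi_\alpha,\xi_\beta)(\xi_\beta,\xi_\gamma)(\xi_\gamma,\xi_\alpha)=1+\theta\qquad\text{with }|\theta|=1 .
\]
The left side has modulus $1$, so $1+\theta$ is a primitive sixth root of unity. This is impossible in $\Q(\zeta)$. Hence $\alpha\beta^{-1}\in S$ precisely when $\alpha$ and $\beta$ share exactly one end. Call such edges \emph{adjacent}. An edge with ends $i,j$ is adjacent to $4q-2|K_i\cap K_j|$ edges. As $|S|=4q-4$, we get $|K_i\cap K_j|=2$.

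Since $q>3$, any $q$ pairwise adjacent edges pass through one vertex $i$ and have distinct other ends. Such a set of edges exists at every vertex. Given one, $K_i$ is the set of edges adjacent to at least three of its members. So the family of sets $K_i$ is determined by adjacency, and is permuted by the translations of $A$.

Let $K$ and $K'$ be the two members of the family that contain $1$, and let $U\subseteq K$ be the stabilizer of $K$ in $A$. If $\alpha\in K\setminus U$, then $\alpha^{-1}K=K'$. If such an $\alpha$ exists, then $K\setminus U$ lies in one coset of $U$, so $|U|\geqslant q$. But $U$ then also stabilizes $K'$, so $U\subseteq K\cap K'$, contradicting $|K\cap K'|=2$. Hence $K$ is a subgroup, and by symmetry so is $K'$. The edges adjacent to $1$ form $S=(K\cup K')\setminus(K\cap K')$, and (I) holds.
\end{proof}

We say that a block is of type (I) or (II) accordingly. The next two lemmas give the further information that we need about type (II).

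\begin{lem}\label{square}
If a character $\chi$ of order $2^e\geqslant8$ lies in the spectrum $S$ of a block $E$, then $\chi^2\in S$.
\end{lem}

\begin{proof}
The root of unity $F(\chi)$ lies in the field of values of $\chi$, so $\chi(x)=-F(\chi)$ for some $x\in P$. We have
\[
\sum_{j=0}^{2^e-1}F(\chi^j)\chi(x)^{-j}=\frac{2^{e+1}}{|E|}\,|E\cap x\ker\chi|\geqslant0 .
\]
By Galois conjugation each odd $j$ contributes $-1$. If $\chi^2\notin S$, the terms with $j\equiv2\pmod4$ vanish. The remaining terms contribute at most $2+(2^{e-2}-1)$. So $2^{e-1}\leqslant2^{e-2}+1$, which is false.
\end{proof}

\begin{lem}\label{four}
If $P$ has exponent at most $4$, then the spectrum of a block $E$ of type {\rm(II)} contains at least four involutions.
\end{lem}

\begin{proof}
We may assume that $|P|=64$, that $|E|=8$, and that the spectrum $S$ generates $\widehat P$. Let $s$ be the number of involutions in $S$, and let $n_y$ be the number of elements of $E$ in the coset $y\in P/\Phi(P)$. By Parseval's identity,
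\[
64+16s=|P/\Phi(P)|\sum_y n_y^2 .
\]
If $|P/\Phi(P)|\geqslant16$, the right side is at least $128$, as required.

Otherwise $P\cong(\Z/4\Z)^3$. Write $E^{(-1)}=gE$. For $\chi\in S$ the number $F(\chi)$ is a fourth root of unity, so $\chi(g)=\overline{F(\chi)}/F(\chi)=\pm1$. Hence $g^2=1$, and so $g=x^2$ for some $x\in P$. Replacing $E$ by $xE$, we may assume that $E=E^{(-1)}$. Inversion preserves every coset of $\Phi(P)$ and fixes no element outside $\Phi(P)$. Thus $n_y$ is even for $y\neq1$, and hence for all $y$. So $\sum n_y^2\geqslant16$, and again the right side is at least $128$.
\end{proof}

\section{Two constructions of transversals}

The first construction provides the blocks of type (II) needed for Theorem~\ref{main}(b). Building sets with these parameters were used by Davis and Jedwab \cite{DJ2} to construct relative difference sets. We give a direct description.

\begin{lem}\label{pair}
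Let $q=8$ and $P_0=(\Z/4\Z)^2\times(\Z/2\Z)^2$. There are a subgroup $N$ with $N\cong P_0/N\cong(\Z/2\Z)^3$ and two blocks of $P_0$ whose spectra partition $\widehat{P_0}\setminus N^\perp$.
\end{lem}

\begin{proof}
Let $x_1,x_2,u,z$ be a basis of $P_0$, of orders $4,4,2,2$. Put $x_3=zx_1^{-1}x_2^{-1}$, $N=\langle x_1^2,x_2^2,z\rangle$ and
\[
E=1+u+\sum_{i=1}^3(x_i+ux_i^{-1}).
\]
This is a transversal of $N$. We have
\[
\chi(E)=\begin{cases}2+2\sum_i\operatorname{Re}\chi(x_i)&\text{if }\chi(u)=1,\\ 2\sqrt{-1}\,\sum_i\operatorname{Im}\chi(x_i)&\text{if }\chi(u)=-1.\end{cases}
\]
Since $x_1x_2x_3=z$, either all three values $\chi(x_i)$ are real or exactly one is. It follows that for non-principal $\chi$ the value $\chi(E)$ is $4$ times a root of unity in the following cases, and is $0$ otherwise:
\begin{itemize}
\item[(i)] all $\chi(x_i)$ are real, $\chi(z)=-1$ and $\chi(u)=1$;
\item[(ii)] only $\chi(x_i)$ is real, $\chi(z)=1$ and $\chi(x_i)=\chi(u)$;
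\item[(iii)] only $\chi(x_i)$ is real, $\chi(z)=-1$ and $\chi(x_i)=1$.
\end{itemize}
So $E$ is a block, and its spectrum $S$ avoids $N^\perp$.

Define $\sigma$ by $x_i\mapsto x_ix_{i+1}^2$ (indices modulo $3$), $u\mapsto uz$ and $z\mapsto z$. This respects the relation $x_1x_2x_3=z$ and induces the identity on $N$ and on $P_0/N$, so it is an automorphism. Every $\chi\notin N^\perp$ satisfies the first two conditions of exactly one of (i)--(iii). Replacing $\chi$ by $\chi\circ\sigma$ preserves these two conditions and reverses the third. Hence $E$ and $\sigma(E)$ are the required blocks.
\end{proof}

The second construction makes use of the odd part of the group. A \emph{weighing element} of weight $c^2$ on an abelian group $L$ is an element $W=\sum_{t\in L}W(t)t$ with coefficients in $\{0,1,-1\}$ and $WW^{(-1)}=c^2$. Its support $\Delta$ has $c^2$ elements, and $|\psi(W)|=c$ for all $\psi\in\widehat L$.

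Fix such an element, with $c$ a power of $2$ and $c^2\geqslant q$. Let $\cA=\F_2^f\setminus\{0\}$. A \emph{box} in an abelian group $H$ is a set $h\,\iota(\Delta^{\cA})$, where $h\in H$ and $\iota:L^{\cA}\to H$ is an injective homomorphism. Every box has $\beta=c^{2(q-1)}$ elements.

The next lemma is a variant of the hyperplane construction of \cite{Mc}. Each character now survives on $c^2$ cosets instead of one, and the surviving terms add up to a character value of $W$.

\begin{lem}\label{layer}
Let $P$ be an abelian $2$-group with $|\Phi(P)|\leqslant2c$ and $|P|\geqslant2cq^2\beta$, and let $Z$ be an elementary abelian subgroup of order $q$. Let $X\subseteq H$ be a disjoint union of $|P|/(4q\beta)$ boxes. Then there is a set $B\subseteq P\times X$, meeting every coset of $Z$ in $P\times X$ exactly once, such that
\[
|\chi(B)|=|P|/(2q)
\]
for every character $\chi$ of $P\times H$ that is non-principal on $Z$.
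\end{lem}

\begin{proof}
Choose an elementary abelian subgroup $V\geqslant Z$ of index $2c$ in $P$. Let $\F$ and $\K$ be the fields of orders $c^2$ and $|V|/(q\beta)$. Both orders are at least $q$. Identify $\widehat V$ with the additive group $\F_2^f\times\F^{\cA}\times\K$ so that the characters principal on $Z$ are those with first coordinate $0$.

Fix a bijection $t\mapsto[t]$ from $\Delta$ to $\F$, and injective $\F_2$-linear maps $\rho:\F_2^f\to\F$ and $\rho':\F_2^f\to\K$. For each $b\in\cA$ fix a linear map $\rho_b:\F_2^f\to\F$ with kernel $\{0,b\}$, and a linear form $\ell_b:\F_2^f\to\F_2$ with $\ell_b(b)=1$. For $t=(t_b)\in\Delta^{\cA}$, $i\in\F$ and $j\in\K$, define a linear map $\phi_{tij}:\F_2^f\to\widehat V$ by
\[
\phi_{tij}(a)=\Bigl(a,\ \bigl([t_b]\rho_b(a)+i\rho(a)\bigr)_{b\in\cA},\ j\rho'(a)\Bigr),
\]
and put
\[
C_{tij}=\Bigl\{x\in V:\ \phi_{tij}(a)(x)=\prod_{b\in\cA}W(t_b)^{\ell_b(a)}\ \text{ for all }a\in\F_2^f\Bigr\}.
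\]
The product is a character of $\F_2^f$ as a function of $a$, and the image of $\phi_{tij}$ is a complement of $Z^\perp$ in $\widehat V$. So $C_{tij}$ is a coset of a complement of $Z$ in $V$.

The set $P\times X$ is a disjoint union of $2c|P|/(4q\beta)=|\F||\K|$ sets of the form $Vg\,\iota(\Delta^{\cA})$, with $g\in P\times H$. Label them $Vg_{ij}\iota_{ij}(\Delta^{\cA})$ by the pairs $(i,j)\in\F\times\K$, and let
\[
B=\sum_{i,j}\ \sum_{t\in\Delta^{\cA}}C_{tij}\,g_{ij}\,\iota_{ij}(t).
\]
Then $B$ meets each coset of $Z$ in $P\times X$ once.

Let $\chi|_V=(a,(\mu_b),\mu')$ with $a\ne0$. Then $\chi(C_{tij})$ equals $(|V|/q)\prod_bW(t_b)^{\ell_b(a)}$ if $\chi|_V=\phi_{tij}(a)$, and is $0$ otherwise. The equation $\chi|_V=\phi_{tij}(a)$ is equivalent to
\[
j=\frac{\mu'}{\rho'(a)},\qquad i=\frac{\mu_a}{\rho(a)},\qquad [t_b]=\frac{\mu_b-i\rho(a)}{\rho_b(a)}\quad(b\ne a).
\]
It determines everything except $t_a$, which is arbitrary. Let $\psi$ be the restriction of $\chi\circ\iota_{ij}$ to the factor of $L^{\cA}$ indexed by $a$. Since $\ell_a(a)=1$,
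\[
|\chi(B)|=\frac{|V|}{q}\,\Bigl|\sum_{t_a\in\Delta}W(t_a)\psi(t_a)\Bigr|=\frac{c|V|}{q}=\frac{|P|}{2q}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with existence. Case (a) follows from Lemmas~\ref{reduction} and~\ref{mcf}.

In case (b), take $P_0$ and $N$ as in Lemma~\ref{pair}. Identify $\widehat P$ with $\widehat{P_0}\times\F$, where $\F$ is the additive group of the field of order $2^{3d-2}$. Since $d\geqslant2$, there is a homomorphism $\rho:\widehat{P_0}\to\F$ with kernel $N^\perp$. For $y\in\F$, the embedding $\chi\mapsto(\chi,y\rho(\chi))$ is dual to a surjection $P\to P_0$. Pull back the two blocks of Lemma~\ref{pair} along all these surjections. If $\chi\notin N^\perp$, then $y\rho(\chi)$ runs once through $\F$ as $y$ does. So the spectra of the resulting blocks partition $(\widehat{P_0}\setminus N^\perp)\times\F$. The remaining characters form the elementary abelian group $N^\perp\times\F$ of order $2\cdot8^d$. Lemmas~\ref{mcf} and~\ref{reduction} now give the difference set.

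For the converse, put $A=\widehat P\cong P$ and $t=|\Phi(A)|$. By Lemma~\ref{reduction}, $A$ is the disjoint union of a subgroup $U_0$ of order $2q$ and the spectra of $w-1$ blocks.

Suppose first that all blocks are of type (I). Then $A$ is partitioned into \emph{parts} $U_0$ and $U_j\setminus Z_j$ for $1\leqslant j\leqslant r-1$, where $Z_j<U_j$ are subgroups of orders $2$ and $2q$.

\medskip\noindent{\bf Claim 1:} \emph{If all blocks are of type {\rm(I)}, then $A$ has exponent at most $4$.}

An element of order at least $8$ lies in the same part as its square. So if $U_j$ contains such an element $\chi$, it contains $\chi\Omega_1(A)$, and hence $\Omega_1(A)$. Suppose that this happens for some $j$. Then all involutions of $A$ but at most one lie in a single part. So some part $U_i\setminus Z_i$ contains no involution, and $U_i$ is cyclic of order $2q$. The first observation, applied to $U_i$, gives $\Omega_1(A)\leqslant U_i$, so $A$ is cyclic. This is impossible, since $A$ has two distinct subgroups of order $2q$.

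\medskip\noindent{\bf Claim 2:} \emph{If all blocks are of type {\rm(I)}, then $t\leqslant2$.}

Suppose that $t\geqslant4$. If $j\geqslant1$ and $|\Phi(U_j)|\geqslant4$, then $U_j\setminus Z_j$ contains at least two of the $t-1$ non-identity elements of $\Phi(A)$. This happens for at most $t/2-1$ values of $j$. For every other $j\geqslant1$, the part $U_j\setminus Z_j$ contains at least $q-2$ involutions. Hence
\begin{equation}\label{count}
2q^{d+1}/t=|\Omega_1(A)|\geqslant(r-t/2)(q-2).
\end{equation}
If $t=4$, the right side is at least $(q^d-1)(q-2)\geqslant\frac78\cdot\frac34\,q^{d+1}$, contradicting \eqref{count}. Let $t\geqslant8$. By Claim 1, $t^2\leqslant|A|=2q^{d+1}$, and so $t\leqslant q^d$ because $t$ is a power of $2$. The right side of \eqref{count} then exceeds $\frac12\cdot\frac34\,q^{d+1}$, while the left side is at most $\frac14q^{d+1}$. This proves the claim, and (a) holds.

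\medskip
From now on suppose that some block is of type (II), so that $q=8$. If $d=1$, this block has $16$ elements and is a union of cosets of a subgroup of order $2$. The generator of that subgroup occurs at least $16$ times as a quotient in the difference set, whereas $\lambda=8$. Hence $d\geqslant2$ and $|A|\geqslant2^{10}$. We now use the word \emph{part} for $U_0$, which has $16$ elements, and for the spectra, which have $28$.

\medskip\noindent{\bf Claim 3:} \emph{$A$ has exponent at most $4$.}

Let $\chi$ have the maximal order $2^e$, and suppose that $e\geqslant3$. The parts are closed under inversion. By Lemma~\ref{square}, each element of order $2^e$ lies in the same part as its $2^{e-2}$-th power. So the two distinct cosets $\chi^{\pm1}\Omega_{e-2}(A)$ lie in one part, which forces $|\Omega_{e-2}(A)|\leqslant8$. In particular $A$ has rank at most $3$. As $A/\Omega_{e-2}(A)$ has exponent $4$, we get $|A|\leqslant8\cdot4^3=2^9$, a contradiction.

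\medskip\noindent{\bf Claim 4:} \emph{$t\leqslant4$.}

By Claim 3, every subgroup of order $16$ has at least four elements in $\Omega_1(A)$. So $U_0$ has at least four such elements, and a spectrum of type (I) has at least $2+2$. A spectrum of type (II) has at least four by Lemma~\ref{four}. Thus at least one seventh of each part lies in $\Omega_1(A)$, and $t=|A|/|\Omega_1(A)|\leqslant7$.

\medskip
If $t\leqslant2$ then (a) holds, and if $t=4$ then (b) holds by Claim 3. \qed

\section{Proof of Theorem~\ref{second}}

We first prove a more general statement. As in the recursive construction of \cite{DJ1}, the characters are treated in layers along a chain of subgroups of $P$.

\begin{thm}\label{general}
Let $L$ be an abelian group of odd order that has a weighing element of weight $4^j$ for some $j\geqslant1$. For every $q=2^f\geqslant8$ and $s\geqslant1$ there is an integer $m$ with the following property. If $d\geqslant 1$, if $G=P\times H$ is abelian of order $q^{d+1}(r+1)$ with $|\Phi(P)|\leqslant2^s$, and if $H$ has a subgroup isomorphic to $L^m$, then $G$ contains a McFarland difference set.
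\end{thm}

\begin{proof}
The product of weighing elements on two groups is a weighing element on their direct product. Replacing $L$ by a power of itself, we may therefore assume that the weight is $c^2$, with $c^2\geqslant q$ and $2c\geqslant2^s$. We use the notation preceding Lemma~\ref{layer}.

Put $\delta=\beta/|L|^{q-1}$. Choose $m_0$ with $(1-\delta)^{m_0}\leqslant q^{-s}$, and take $m\geqslant(q-1)m_0$. Since $|L|^m\leqslant w$, by enlarging $m$ we can also ensure that $d>s$ and $2q^{d+1-s}\geqslant2cq^2\beta$.

Consider a subgroup $(L^{\cA})^{m_0}$ of $H$. For each $i$, the elements whose $i$-th coordinate is the first one to lie in $\Delta^{\cA}$ form a disjoint union of boxes. Translating to the other cosets, we find disjoint boxes that cover at least $(1-q^{-s})w$ elements of $H$.

Write $w_e=(q^e+\cdots+q+2)/2$, so that $w=w_d$. Since $w_e\leqslant qw_{e-1}$, we have
\[
\sum_{i=0}^{s-1}\frac{q^{d-i}}2=w_d-w_{d-s}\leqslant(1-q^{-s})w .
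\]
So there is a partition $H=X_0\cup\cdots\cup X_s$ in which $X_i$ is a disjoint union of $q^{d-i}/(2\beta)$ boxes for $i<s$, and $|X_s|=w_{d-s}$.

Next choose subgroups $1=N_0<N_1<\cdots<N_s$ of $P$ as follows. Given $P_i=P/N_i$, let $Z_i=N_{i+1}/N_i$ be an elementary abelian subgroup of order $q$, containing an involution of $\Phi(P_i)$ if $\Phi(P_i)\neq1$. This is possible because $|\Omega_1(P_i)|\geqslant|P_i|/2^s\geqslant q$. Then $|P_i|=2q^{d+1-i}$ and $|\Phi(P_i)|\leqslant2^{s-i}$. In particular $P_s$ is elementary abelian.

For $i<s$, apply Lemma~\ref{layer} to $P_i$, $Z_i$ and $X_i$, and let $D_i\subseteq P\times X_i$ be the preimage of the resulting set. By Lemma~\ref{mcf}, $\widehat{P_s}=N_s^\perp$ is the disjoint union of a subgroup $U$ of order $2q$ and the spectra of $w_{d-s}-1$ blocks of $P$. Label $U^\perp$ and these blocks as $E_h$ with $h\in X_s$, and put
\[
D_s=\sum_{h\in X_s}E_hh,\qquad D=D_0+\cdots+D_s .
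\]
The set $D$ meets one coset of $P$ in $q^d$ elements and every other coset in $2q^d$ elements. So $|D|=k$, and $|\chi(D)|=q^d$ for every non-principal $\chi\in\widehat G$ that is principal on $P$.

Now let $\chi$ be non-principal on $P$, and let $i\leqslant s$ be the largest index such that $\chi$ is principal on $N_i$. For $j>i$ the set $D_j$ is a union of cosets of $N_j$, so $\chi(D_j)=0$. For $j<i$ the set $D_j$ is evenly distributed over the cosets of $N_{j+1}$ in $P\times X_j$, so $\chi(D_j)=\chi(P\times X_j)/q=0$. Finally, $|\chi(D_i)|=q^i|P_i|/(2q)=q^d$ if $i<s$, and $|\chi(D_s)|=q^d$ if $i=s$. Thus $D$ is a McFarland difference set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $n\geqslant3$ be an odd divisor of $f$, and let $L=\F_{2^n}^*$, of order $l=2^n-1$. We recall the classical weighing element on $L$ that comes from Gold's sums \cite{Go}. For $t\in\F_{2^n}$ put
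\[
W(t)=2^{-(n+1)/2}\sum_{y\in\F_{2^n}}(-1)^{\Tr(y^3+ty)} .
\]
Since $n$ is odd, the form $y\mapsto\Tr(y^2u+yu^2)$ vanishes only for $u\in\F_2$. Squaring the sum therefore gives $W(t)^2=(1-(-1)^{\Tr t})/2$. Thus $W(t)\in\{0,\pm1\}$ and $W(0)=0$. Cubing permutes $\F_{2^n}$, so for $u\in L$
\[
\sum_tW(t)W(ut)=\frac12\sum_y(-1)^{\Tr((1+u^3)y^3)}=\begin{cases}2^{n-1}&\text{if }u=1,\\0&\text{otherwise.}\end{cases}
\]
Hence $\sum_{t\in L}W(t)t$ is a weighing element of weight $2^{n-1}$, which is a power of $4$.

Choose $s\geqslant1$ with $|\Phi(Y)|\leqslant2^s$, and take $m$ from Theorem~\ref{general}. Every prime $p$ dividing $l$ is odd and divides $q-1$. So $(q^j-1)/(q-1)$ and $j$ are divisible by the same power of $p$, for every $j\geqslant1$. It follows that the values of $r=1+q+\cdots+q^d$ at any $l^m$ consecutive values of $d$ are distinct modulo $l^m$. Therefore $l^m$ divides $w=(r+1)/2$ for infinitely many $d$. For each sufficiently large such $d$, let $H$ be the product of $L^m$ and any abelian group of order $w/l^m$. Let $P$ be the product of $Y$ and the elementary abelian group of order $2q^{d+1}/|Y|$. Theorem~\ref{general} applies to $P\times H$.
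\end{proof}

If $Y$ has exponent at least $8$, or if $|\Phi(Y)|\geqslant8$, then Theorem~\ref{main} shows that no McFarland difference set in these groups has the character divisibility property.

\end{document}
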